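\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{Nonlinear Instability of the Hyperplane\\ under the Hyperbolic Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper we study the hyperbolic mean curvature flow near a hyperplane, which He, Kong and Liu stated to be nonlinearly stable in dimension $n>4$. We prove that the opposite holds. For every $n\ge2$, each nonzero small compactly supported perturbation with normal, or more generally irrotational, initial velocity breaks down in finite time, and we determine its life-span up to a factor $1+o(1)$. No symmetry or nondegeneracy is assumed, and the range $n\ge2$ is optimal. We obtain the same conclusion for an open dense set of arbitrary perturbation profiles. By contrast, a uniformly expanding hyperplane is nonlinearly stable in every dimension.
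\end{abstract}

\section{Introduction}

The mean curvature vector of a hypersurface can prescribe either its velocity or its acceleration. The first choice gives the classical mean curvature flow. The second, proposed by Yau \cite{Y} together with the question of its behavior for large time, gives the {\it hyperbolic mean curvature flow}
\begin{equation}\label{flow}
\frac{\partial^2X}{\partial t^2}=H\vec n .
\end{equation}
Its study was begun by He, Kong and Liu \cite{HKL}. Variants with an additional tangential term were treated by LeFloch and Smoczyk \cite{LS} and by Kong, Liu and Wang \cite{KLW}. Kong and Wang \cite{KW} proved blow-up for a wave equation describing periodic plane curves, and Shao \cite{Sh} obtained lower bounds for the life-span in a membrane model near the sphere.

The simplest global problem concerns the hyperplane $X_0(x)=(x,0)$, $x\in\R^n$, and the data
\begin{equation}\label{ray}
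X(x,0)=X_0(x)+\varepsilon X_1(x),\qquad X_t(x,0)=\varepsilon X_2(x).
\end{equation}
Theorem 4.1 of \cite{HKL} states that the solution is global if $n>4$ and $\varepsilon$ is small. It is natural to ask for the true range of dimensions, and it turns out to be empty. The argument in \cite{HKL} chooses harmonic coordinates at each fixed time, but \eqref{flow} is not invariant under time-dependent changes of coordinates. A tangential $X_2$ already gives an elementary counterexample (Section 3).

One might hope that stability survives for normal initial velocities. Our main result, Theorem \ref{main}, says that for $n\ge2$ it fails for {\it every} small nonzero perturbation of this kind. Let $\phi$ be the solution of the linear wave equation determined by the data, and let $-\Lambda$ be the least eigenvalue, over all $x$, of the Hessian of
\begin{equation}\label{Phi}
\Phi(x)=\frac12\int_0^\infty\phi_t(x,t)^2\,dt .
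\end{equation}
Then $\Lambda>0$, and the life-span is
$$T=\frac{1+o(1)}{\Lambda}.$$
The outgoing wave leaves behind the tangential velocity $\nabla\Phi$, which eventually makes the induced metric degenerate. For amplitude $\varepsilon$ the life-span is thus of order $\varepsilon^{-2}$, whatever the dimension. Theorem \ref{generic} treats arbitrary data \eqref{ray}. Breakdown remains open for a nowhere dense set of profiles with vorticity, and we make no claim about large data.

The difficulty is to show that the hypersurface does not escape the degeneration by buckling. This is a problem of shock formation for a slow transport mode coupled to faster waves. The closest result known to us is due to Speck \cite{Sp}, who treats nearly plane symmetric data when the transport mode is the faster one. For intermediate speeds in one dimension see \cite{ACG}. As in \cite{Sp}, we differentiate along the transport characteristics. We combine this with a modified energy, in the spirit of \cite{HITW}, and a compactness iteration of Campanato type. The model for the breakdown of all nontrivial compactly supported solutions is John's theorem \cite{J}.

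Section 2 gives the local theory for graphs, and Section 3 some exact solutions. In Section 4 we derive evolution equations for the metric and the energy. Section 5 contains the a priori estimates, from which the instability theorems are deduced in Section 6. Section 7 proves the stability of expanding hyperplanes.

\section{Hyperbolic mean curvature flow of graphs}

A solution of \eqref{flow} is a smooth family of immersions $X(\cdot,t):\R^n\to\R^{n+1}$, with no condition at infinity. The {\it life-span} $T$ is the supremum of the times up to which a solution exists. We consider the data
\begin{equation}\label{data}
X(x,0)=(x,u_0(x)),\qquad X_t(x,0)=V_0(x),\qquad u_0,V_0\in C_c^\infty .
\end{equation}
For $X_1,X_2\in C_c^\infty$ and small $\varepsilon$, a fixed reparametrization puts \eqref{ray} in this form.

Write $X=(y,u(y,t))$ with $y=y(x,t)$, and $X_t=V(y,t)=(v,z)\in\R^n\times\R$. The curves $t\mapsto y(x,t)$ are called {\it trajectories}. With $\nabla=\nabla_y$, put
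$$q=\nabla u,\qquad D=\partial_t+v\cdot\nabla,\qquad \bar g^{ij}=\delta^{ij}-\frac{q_iq_j}{1+|q|^2}.$$
Then \eqref{flow} and the relation $z=Du$ give
\begin{equation}\label{sys}
DV=\frac{\bar g^{ij}\partial_iq_j}{1+|q|^2}\,(-q,1),\qquad Dq_j=(-q,1)\cdot\partial_jV .
\end{equation}
This system becomes symmetric hyperbolic when the second equation is multiplied by $\bar g^{ij}/(1+|q|^2)$.

\begin{Theorem}\label{local}
The problem \eqref{flow}, \eqref{data} has a solution by entire graphs, with $(V,q)\in C([0,T'),H^s)$ for all $s$, on a maximal interval $[0,T')$. Its support propagates with finite speed. If $T'<\infty$ and $(V,q)$ is bounded, then $\int_0^{T'}\|\nabla(V,q)\|_\infty dt=\infty$. Any other solution agrees with this one as long as both exist.
\end{Theorem}

\pf For \eqref{sys}, existence, finite speed and the continuation criterion are standard \cite[Chapter 2]{Ma}. Define $X$ by $X_t=V(X^1,\dots,X^n,t)$. By the second equation in \eqref{sys}, the form $dX^{n+1}-q_jdX^j$ is independent of $t$, so it vanishes. Since $x\mapsto y$ is the flow of $v$, the map $X$ parametrizes an entire graph with gradient $q$ and solves \eqref{flow}.

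Let $\hat X$ be another solution. Take a truncated backward cone in $(y,t)$ whose speed exceeds all characteristic speeds of $X$. Suppose that $X$ and $\hat X$ agree, together with their velocities, over this cone up to some time. Near the compact slice at that time $\hat X$ is a graph, and so it yields a solution of \eqref{sys}. Local uniqueness for \eqref{sys} and for the trajectories extends the agreement a little further. Hence the solutions agree over the whole cone. \epf

Put $w=u_t=z-v\cdot q$ and $W=(w,q)$. From \eqref{sys} we get $Dw+v\cdot Dq=\bar g^{ij}\partial_iq_j$. Thus, with $a^{ij}=\bar g^{ij}-v^iv^j$,
\begin{gather}
w_t+2v\cdot\nabla w=a^{ij}\partial_iq_j,\qquad q_t=\nabla w,\label{wave}\\
Dv=-\frac{q}{1+|q|^2}\,(Dw+v\cdot Dq).\label{Dv}
\end{gather}
In Sections 4--6 we always have $|v|,|W|\le1/10$. We write \eqref{wave} as
\begin{equation}\label{S}
S\,\partial_tW=A^l\partial_lW,\qquad\text{or}\qquad S\,DW=P^l\partial_lW,
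\end{equation}
with the symmetric matrices
$$S=\begin{pmatrix}1&0\\0&a^{ij}\end{pmatrix},\qquad A^l=\begin{pmatrix}-2v^l&a^{lj}\\a^{il}&0\end{pmatrix},\qquad P^l=A^l+v^lS .$$
At $v=q=0$ this is the {\it flat system} $\partial_tW=A_0^l\partial_lW$, that is, $w_t=\dv q$, $q_t=\nabla w$. The coefficients in \eqref{S} differ from the flat ones by $O(|v|+|W|^2)$. All equations are invariant under the scaling $(v,W)\mapsto(v,W)(\rho y,\rho t)$.

\section{Exact solutions}

Let $\zeta$ be a smooth vector field on $\R^n$ such that $\zeta$ and $\nabla\zeta$ tend to zero at infinity. Define
$$\Lambda(\zeta)=\max\big(\{0\}\cup\{\lambda>0:\ -\lambda\text{ is an eigenvalue of }\nabla\zeta(x)\text{ for some }x\}\big).$$
We call $\zeta$ {\it simple} if $\Lambda(\zeta)>0$ and the eigenvalue $-\Lambda(\zeta)$ is algebraically simple wherever it occurs.

\begin{Lemma}\label{Lam}
If $\zeta\not\equiv0$, then $\Lambda(\zeta)>0$. The simple fields are open and dense in $C_c^\infty(\R^n,\R^n)$.
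\end{Lemma}

\pf If $\Lambda(\zeta)=0$, then $x+\sigma\zeta(x)$ is an open map for every $\sigma>0$. Hence $|x+\sigma\zeta(x)|\le\rho+\sigma\max_{|x'|=\rho}|\zeta(x')|$ for $|x|\le\rho$. Letting $\sigma\to\infty$ and then $\rho\to\infty$ gives $\zeta=0$.

Simple real eigenvalues persist under perturbation, and a limit of multiple eigenvalues is multiple. This gives openness.

For density, let $\zeta\not\equiv0$ and let $\chi\in C_c^\infty$ equal $1$ near its support. The function $f(P)=\Lambda(\zeta+\chi Px)$ of the matrix $P$ is upper semicontinuous and grows at most linearly. Let $P$ maximize $f(P)-N|P|^2$, with the Euclidean norm. Then $f(P)\ge f(0)>0$, and $P\to0$ as $N\to\infty$. So for large $N$ the eigenvalue $-f(P)$ occurs only on the support of $\zeta$. Suppose it is multiple at some point. In a suitable basis the gradient there is block triangular, with a triangular leading $2\times2$ block having $-f(P)$ twice on the diagonal. Let $Q=\mathrm{diag}(1,-1,0,\dots,0)$ in this basis. Then, for all $\sigma>0$,
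$$2\sigma\le f(P+\sigma Q)+f(P-\sigma Q)-2f(P)\le2N\sigma^2|Q|^2,$$
which is absurd. \epf

{\bf Example 1:} Let $0\not\equiv\zeta\in C_c^\infty$. Then $X=(x+\varepsilon t\zeta(x),0)$ solves \eqref{flow}, and it ceases to be an immersion at $T=1/(\varepsilon\Lambda(\zeta))$. By uniqueness, this contradicts \cite[Theorem 4.1]{HKL}.

\medskip
{\bf Example 2:} Let $n=1$, and let $\Gamma$ parametrize the graph of $u_0\in C_c^\infty(\R)$ by arclength, from left to right. Then $X=\Gamma(x-t)+(t,0)$ is a global solution. Its velocity $(1,0)-\Gamma'$ has compact support and is small when $u_0$ is small. Every velocity on a curve is irrotational, so Theorem \ref{main} is false for $n=1$.

\medskip
{\bf Example 3:} Let $n=2$ and $r=|x|$. Let $\chi(r)$ be nonincreasing, equal to $1$ near $0$ and to $0$ for $r\ge1$. Let $\psi(r)$ have compact support, with $\psi=r^3$ on $[0,1]$ and $\psi\psi'\ge-r/2$. Put $\zeta=-\chi x+\psi x^\perp/r$. With $\sigma=\varepsilon t$, the planar solution $X=(x+\varepsilon\chi x^\perp+\sigma\zeta,0)$ has Jacobian
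$$\frac1{2r}\,\partial_r\big[r^2(1-\sigma\chi)^2+(\sigma\psi+\varepsilon r\chi)^2\big].$$
For $\varepsilon=0$ and $\sigma\le1$ this vanishes only at $(\sigma,r)=(1,0)$, so $\Lambda(\zeta)=1$. For $\varepsilon>0$ it is positive wherever $\chi=1$. Hence $\liminf\varepsilon T>1/\Lambda(\zeta)$. Simplicity therefore cannot just be dropped from the life-span formula in Theorem \ref{generic}.

\section{Evolution of metric and energy}

Let $e_1,\dots,e_n$ be the orthonormal tangent frame obtained at $t=0$ from $\partial X/\partial x^i$ by the Gram--Schmidt process, and transported by $\dot e_i=-(e_i,\dot{\vec n})\vec n$. A dot means $\partial_t$ at fixed $x$. Put
$$F_{ij}=\Big(e_i,\frac{\partial X}{\partial x^j}\Big),\qquad G=\dot FF^{-1}.$$
The induced metric is $g=F^TF$. Let $h$ be the second fundamental form. We call the data {\it irrotational} if the one-form $(X_t,dX)$ is closed at $t=0$. It vanishes when the velocity is normal.

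\begin{Lemma}
With $\cR_{ij}=(e_i,\dot{\vec n})(e_j,\dot{\vec n})-Hh(e_i,e_j)$, it holds that
\begin{equation}\label{Jac}
\ddot F=\cR F,\qquad \dot G=-G^2+\cR,
\end{equation}
and
\begin{equation}\label{Gv}
\begin{gathered}
|\cR|\le C|\nabla W|^2,\qquad |\nabla v|\le2|G|+C|W||\nabla W|,\\
|\dv v-\tr G|\le C|W||\nabla W| .
\end{gathered}
\end{equation}
For irrotational data $G$ is symmetric.
\end{Lemma}

\pf We have $\dot F_{ij}=(e_i,\dot X_{x^j})$ and $(\vec n,\dot X_{x^j})=-(\dot{\vec n},X_{x^j})$. Hence
$$\ddot F_{ij}=(e_i,\dot{\vec n})(\dot{\vec n},X_{x^j})+(e_i,(H\vec n)_{x^j}),$$
and the Weingarten relation gives \eqref{Jac}. The matrix $G$ represents the tangential part of $dV$. In the coordinates $y$ this endomorphism has the matrix $\partial_jv^i+O(|W||\nabla W|)$, because $z=w+v\cdot q$. Also $|\dot{\vec n}|+|h|\le C|\nabla W|$. This gives \eqref{Gv}. Finally, the antisymmetric part of $G$ represents $d(X_t,dX)$, and \eqref{Jac} preserves symmetry. \epf

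Near the breakdown we shall control only one spatial derivative of $v$. We therefore measure regularity with powers of $D$. Put
$$W_j=D^jW,\qquad\omega_j=|\nabla W_j|+|W_{j+1}|,\qquad Z_j=\omega_0+\dots+\omega_j,$$
and assume $|v|\le\alpha$ and $|\nabla v|\le b\le K$. We write $O_d(j)$ for a quantity bounded by a finite sum of products
$$C|W|^m\omega_{i_1}\cdots\omega_{i_l},\qquad l\ge1,\quad l+m\ge d,\quad i_1+\dots+i_l\le j.$$
For $j<0$ both $Z_j$ and $O_d(j)$ are zero. Constants may depend on $n$, $K$ and the order of differentiation, while $C_n$ depends only on $n$.

If $S\partial_tU-A^l\partial_lU=f$ and $U^0$ is the first component of $U$, then
\begin{equation}\label{basic}
\begin{split}
\tfrac12\partial_t(SU,U)-\tfrac12\partial_l(A^lU,U)={}&(U^0)^2\dv v+(U,f)\\
&+O(\alpha b+|W||\nabla W|)|U|^2 .
\end{split}
\end{equation}
For $U=W_j$ the source is $R_j=SW_{j+1}-P^l\partial_lW_j$, and $R_0=0$. The leading part of $R_j$ is proportional to $j$. The next lemma removes this part from the energy identity.

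\begin{Lemma}\label{energy}
For $j\ge1$,
\begin{equation}\label{Rj}
\begin{gathered}
R_j=-j\,\partial_iv^lP^i\partial_lW_{j-1}+O(b^2Z_{j-2})+O_3(j-1),\\
\curl D^jq=O(bZ_{j-1})+O_3(j-1).
\end{gathered}
\end{equation}
The density $\mathsf e_j=\frac12(SW_j,W_j)-j(SW_j+R_{j-1},v\cdot\nabla W_{j-1})$ satisfies
\begin{equation}\label{mod}
\begin{split}
\partial_t\mathsf e_j+\dv\mathsf f_j={}&(D^jw)^2\dv v\\
&+Z_{j-1}\big[O(\alpha bZ_{j-1}+b^2Z_{j-2})+O_3(j-1)\big]
\end{split}
\end{equation}
for a vector field $\mathsf f_j$. Both $\mathsf e_j-\frac12|W_j|^2$ and $\mathsf f_j^l+\frac12(A_0^lW_j,W_j)$ are of the form $Z_{j-1}[O(\alpha Z_{j-1})+O_3(j-1)]$.
\end{Lemma}

\pf Let $r\ge1$. By \eqref{Dv} and induction, $D^rv$, $D^rS$ and $D^rP^l$ are sums of multilinear expressions $c(v,W)[W_{i_1},\dots,W_{i_m}]$ with positive indices adding up to $r$, where $c(v,0)=0$ if $m=1$. So they are $O_2(r-1)$, and $\nabla D^rv=O_2(r)$. The Leibniz rule in coordinates moving with the trajectories gives
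$$\partial_iW_j=D^j\partial_iW+\sum_{r=1}^j\binom jr(\partial_iD^{r-1}v^l)\,D^{j-r}\partial_lW .$$
By induction,
$$D^j\partial_iW=\partial_iW_j-j\,\partial_iv^l\partial_lW_{j-1}+O(b^2Z_{j-2})+O_3(j-1).$$
Applying $D^j$ to \eqref{S} and to $\curl q=0$ yields \eqref{Rj}. Differentiating the definition of $R_{j-1}$, we also get $DR_{j-1}=O(bZ_{j-1})+O_3(j-1)$.

Put $Y=W_{j-1}$, $U=W_j$, $Y'=v\cdot\nabla Y$, $U'=v\cdot\nabla U$ and $I=(U,\partial_iv^lP^i\partial_lY)$. Let $\equiv$ denote equality up to the error allowed in \eqref{mod}. In the following divergence the second derivatives of $Y$ cancel:
\begin{align*}
&\partial_i\big[(U,P^iY')-v^i(U,P^l\partial_lY)\big]\\
&\qquad\equiv I+(P^i\partial_iU,Y')-(U',P^l\partial_lY)-(U,P^l\partial_lY)\dv v .
\end{align*}
We have $P^i\partial_iU=S\,DU-R_j$, $P^l\partial_lY=SU-R_{j-1}$ and $DY'=U'+O(\alpha bZ_{j-1})+O_3(j-1)$. Therefore
\begin{align*}
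(P^i\partial_iU,Y')&\equiv D(SU,Y')-(SU,U'),\\
(U',P^l\partial_lY)&\equiv(SU,U')-D(R_{j-1},Y'),\\
(U,P^l\partial_lY)\dv v&\equiv(SU,U)\dv v .
\end{align*}
Moreover $2(SU,U')+(SU,U)\dv v\equiv\dv(v(SU,U))$. With $\Theta=(SU+R_{j-1},Y')$ we obtain
$$I\equiv-\partial_t\Theta+\partial_i\big[(U,P^iY')+v^i(U,R_{j-1})-v^i\Theta\big].$$
Since $(U,R_j)\equiv-jI$, inserting this in \eqref{basic} proves the lemma. \epf

\section{A priori estimates}

From here to the end of Section 6, $n\ge2$. Let $k\ge n+2$ and $r_i=2(k-1)/i$, so that $r_0=\infty$ and $r_{k-1}=2$. On the unit ball $B=B_1(y)$ define
$$\cM_j(y)=\sum_{i=0}^j\|\omega_i\|_{L^{r_i}(B)},\qquad
\cN_j(y)=\inf_{c\in\R^{n+1}}\|W-c\|_{L^2(B)}+\sum_{i=1}^j\|W_i\|_{L^2(B)} .$$
A bar denotes the supremum over $y$. We take $\alpha=\|v\|_\infty$, $b=\|\nabla v\|_\infty$ and $\beta=\|W\|_\infty+\bar\cM_{k-2}$, and assume
\begin{equation}\label{H}
b\le K,\qquad\alpha+\beta\le\delta_0 .
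\end{equation}
In a product of total order $j\le k-1$ at most one index exceeds $k-2$. So H\"older's inequality gives
\begin{equation}\label{cubic}
\|O_3(j)\|_{L^{r_j}(B_1(y))}\le C\beta^2\cM_{k-1}(y)\qquad(j\le k-1).
\end{equation}

\begin{Lemma}\label{ell}
If $\delta_0=\delta_0(n,k,K)$ is small, then with $\vartheta=2^{-k}$,
\begin{gather}
\cM_{k-1}(y)+\|\nabla^2W\|_{L^{r_1}(B_1(y))}\le C\sup_{y'}e^{-|y-y'|}\cN_k(y'),\label{e1}\\
\sup_y\|Z_j\|_{L^2(B_1(y))}\le C(\bar\cN_{j+1}+\beta^2\bar\cN_k)\qquad(j\le k-1),\label{e2}\\
\bar\cM_{k-2}\le C(\bar\cN_0+\beta^2\bar\cN_k)^\vartheta\,\bar\cN_k^{1-\vartheta}.\label{e3}
\end{gather}
\end{Lemma}

\pf Fix $y$. Let a star denote the supremum over $y'$ with weight $e^{-|y-y'|}$; thus $\|f\|_r^*=\sup_{y'}e^{-|y-y'|}\|f\|_{L^r(B_1(y'))}$. For $2\le r<\infty$, the interior estimate for the elliptic operator $\mathcal L(w,q)=(\nabla w,\dv q,\curl q)$ reads
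$$\|\nabla U\|_{L^r(B_1)}\le C\|\mathcal LU\|_{L^r(B_2)}+C\inf_c\|U-c\|_{L^2(B_2)} .$$
By \eqref{Rj},
$$|\mathcal LW_j|\le C|W_{j+1}|+C\delta_0|\nabla W_j|+CZ_{j-1}+O_3(j-1).$$
We absorb the second term and use induction on $j$. For $j\le k-1$ and those $r\in\{r_1,\dots,r_{k-1}\}$ with $r\le r_j$, this gives
\begin{equation}\label{star}
\|Z_j\|_r^*\le C\sum_{i=1}^{j+1}\|W_i\|_r^*+C\Xi,\qquad\Xi=\cN_0^*+\beta^2\cM_{k-1}^* .
\end{equation}
Since $1/r_{j+1}-1/r_j\le1/(2n)$, the Sobolev inequality yields
\begin{equation}\label{chain}
\|Z_j\|_{r_j}^*\le C\|Z_{j+1}\|_{r_{j+1}}^*+C\Xi\qquad(1\le j\le k-2).
\end{equation}
Differentiating \eqref{S} in $y$ gives $|\mathcal L\nabla W|\le C\delta_0|\nabla^2W|+CZ_1$, so $\|\nabla^2W\|_{r_1}^*\le C\|Z_1\|_{r_1}^*$. As $r_1>n$, \eqref{chain} holds for $j=0$ too. Combining it with \eqref{star} for $j=k-1$ and absorbing $\beta^2\cM_{k-1}^*$ proves \eqref{e1}. Then \eqref{star} gives \eqref{e2}.

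For $1\le j\le k-1$ we have $W_j=S^{-1}(P^l\partial_lW_{j-1}+R_{j-1})$, with Lipschitz coefficients. So on balls of radius $2$, $W_j$ is bounded in $H^{-1}$ by $C(\bar\cN_{j-1}+\beta^2\bar\cN_k)$, and in $H^1$ by $C\bar\cN_k$. Hence
$$\bar\cN_j^2\le C(\bar\cN_{j-1}+\beta^2\bar\cN_k)\bar\cN_k,\qquad
\|W_j\|^2_{L^{r_{k-2}}(B_1)}\le C\bar\cN_{k-1}\bar\cN_k .$$
Iterating the first inequality and inserting the second in \eqref{star} and \eqref{chain} proves \eqref{e3}. \epf

Fix a time $t_1$ and put $\tau=t_1-t$. A quantity {\it at scale $\tau$} is the one computed for the solution rescaled with $\rho=\tau$. In particular, $\bar\cN_j$ at scale $\tau$ is
$$N_j(t)=\sup_y\tau^{-n/2}\Big(\inf_c\|W-c\|_{L^2(B_\tau(y))}+\sum_{i=1}^j\tau^i\|W_i\|_{L^2(B_\tau(y))}\Big).$$
The next lemma shows that $W$ stays regular even if $\nabla v$ grows like $K/\tau$ with $K$ large.

\begin{Lemma}\label{decay}
Given $K$, there are $k\ge n+3$, $\delta_0$ and $C$ with the following property. Suppose that \eqref{H} holds at scale $\tau$ for $\tau_2\le\tau\le1$, where $0<\tau_2\le\frac12$, and that $N_k\le m$ for $\frac12\le\tau\le1$. Then $N_k\le Cm\tau^{9/10}$ for $\tau_2\le\tau\le1$.
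\end{Lemma}

\pf We may assume $m>0$. Integrate \eqref{mod}, with $j=k$, against $\chi=\tau^{-n}(1+|y-y_0|^2/\tau^2)^{-n}$. Since $|\chi_t|+|\nabla\chi|\le C_n\chi/\tau$, Lemma \ref{ell} and \eqref{cubic} at scale $\tau$ give
$$\frac d{dt}\int\chi\mathsf e_k\,dy\le\tau^{-2k-1}\big(C_n(1+K)N_k^2+C\delta_0N_k^2+CN_{k-1}N_k\big).$$
Integrate in time and take the supremum over $y_0$. For small $\delta_0$ we get
\begin{equation}\label{top}
\frac{N_k^2}{\tau^{2k}}\le Cm^2+C\frac{N_{k-1}^2}{\tau^{2k}}+\int_{t_1-1}^t\frac{C_1N_k^2+CN_{k-1}^2}{\tau^{2k+1}}\,dt',
\end{equation}
where $C_1=C_1(n,K)$ {\it does not depend on $k$}. Fix $k\ge n+3$ with $2k\ge C_1+3$.

We claim that there is a constant $C_2$ such that, for each $\kappa\in(0,\frac14)$ and for $\delta_0$ small depending on $\kappa$,
\begin{equation}\label{low}
N_{k-1}\le C_2m\tau\qquad\text{for }\max(\kappa,\tau_2)\le\tau\le1 .
\end{equation}
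Since $|\partial_tW_j|\le\omega_j$, we have $N_{k-1}\le C_\kappa(m+\int N_k\,dt')$ in this range. So \eqref{top} and Gronwall's inequality give $N_k\le C_\kappa m$.

Suppose that \eqref{low} fails for a sequence of solutions with $\delta_0\to0$. Translate so that it fails on a ball centered at $0$, and let $c$ be the mean of $W$ on $B_1(0)$ at $\tau=1$. The functions $(W-c)/m$ and $W_j/m$, $1\le j\le k-1$, are bounded in $L^\infty_tL^2_{\rm loc}$ together with their first derivatives. Extend them constantly in time beyond the time of failure. Along a subsequence, these times converge and the functions converge in $C_tL^2_{\rm loc}$. Since $v$ and $W$ tend to zero uniformly, up to the limiting time the limits are $U$ and $\partial_t^jU$, where $U$ solves the flat system and has curl-free second component.

For $\frac12\le\tau\le1$ and $j\le k-1$, \eqref{e1} bounds $\nabla\partial_t^jU$ and $\partial_t^{j+1}U$ in $L^2$ on all unit balls, independently of $\kappa$. As $\Delta U=\partial_t^2U$, the same is true of all derivatives of $U$ of orders $1,\dots,k$. The local energy inequality propagates these bounds to all $\tau\ge0$. Now let $1\le j\le k-1$. If $j-1\ge n/2$, then $\tau^{j-n/2}\le\tau$. Otherwise $k-j>n/2$, and $\partial^jU$ is bounded. In both cases
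$$\tau^{j-n/2}\|\partial^jU\|_{L^2(B_\tau)}\le C\tau,$$
with $C$ independent of $\kappa$. The case $j=1$ also controls the oscillation of $U$. This is a contradiction if $C_2$ is large, and \eqref{low} follows.

By \eqref{top}, \eqref{low}, Gronwall's inequality and $2k-2>C_1$, we have $N_k\le C_3m\tau$ in the same range, with $C_3$ independent of $\kappa$. Choose $\lambda=2\kappa$ with $C_3\lambda\le\lambda^{9/10}$. If $\tau_2\le\lambda/2$, then $N_k\le\lambda^{9/10}m$ for $\lambda/2\le\tau\le\lambda$. Rescaling by $\lambda$ and repeating the argument proves the lemma. \epf

We now turn to the Cauchy problem. By scaling, we assume that the data \eqref{data} are supported in $B_1(0)$. Write $V_0=(v_0,z_0)$ and put
$$u_1=z_0-v_0\cdot\nabla u_0,\qquad p=v_0+z_0\nabla u_0,$$
so that $(X_t,dX)=p_idx^i$ at $t=0$. Let $\phi$ solve $\phi_{tt}=\Delta\phi$ with data $(u_0,u_1)$. With $\Phi$ as in \eqref{Phi}, define the {\it drift} $\zeta$, its gradient $M$ and the size $\eta$ by
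\begin{equation}\label{drift}
\begin{gathered}
\zeta=p+\nabla\Phi,\qquad M=\nabla\zeta,\\
\eta^2=\|u_0\|_{H^{s_0+1}}^2+\|u_1\|_{H^{s_0}}^2+\|p\|_{H^{s_0}},
\end{gathered}
\end{equation}
where $s_0\ge n+10$ will be chosen below. For small $\eta$ we have $\|v_0\|_{H^{s_0}}\le C\eta^2$.

We use two facts about free waves. The first is the Klainerman--Sobolev inequality \cite[Chapter VI]{Ho}, which gives
\begin{equation}\label{KS}
|\partial^j\phi(y,t)|\le C_n\eta\,(1+t+|y|)^{-\frac{n-1}2}(1+|t-|y||)^{-\frac12}\qquad(1\le j\le4).
\end{equation}
Along a path with $y(0)=x$ and $|\dot y|\le\frac12$ it implies
\begin{equation}\label{path}
\int_{t'}^\infty|\partial^j\phi(y(t),t)|^2dt\le C_n\eta^2(1+t'+|x|)^{-1/2}.
\end{equation}
In particular $|M|\le C_n\eta^2$, and $\Phi,\zeta,M$ tend to zero at infinity.

The second is the estimate $\|e^{\pm it|\nabla|}f\|_{LE}\le C\|f\|_2$, where $\|U\|_{LE}=\sup_y\|U\|_{L^2_tL^2(B_1(y))}$; see \cite[Lemma 2.2]{SS}. By Duhamel's formula, a solution of $\partial_tU-A_0^l\partial_lU=f$ satisfies
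\begin{equation}\label{LE}
\|U\|_{LE}\le C\big(\|U(0)\|_2+\|f\|_{L^1_tL^2_y}+\|\mathbb PU\|_{L^2_tL^2_y}\big),
\end{equation}
where $\mathbb PU$ is the divergence-free part of the second component of $U$.

\begin{Lemma}\label{layer}
Let $t_0=\eta^{-1/4}$, with $\eta>0$ small. Then $T'>t_0$, and on $[0,t_0]$ we have $|G|\le C\eta^2$ and $F=I+O(\eta)$. Moreover,
$$G(x,t_0)=M(x)+O(\eta^{2+1/8}).$$
\end{Lemma}

\pf The energy estimates for \eqref{sys} give $\|(V,q)\|_{H^{s_0}}\le C\eta$ for $t\le c/\eta$. Hence $\|W-\partial\phi\|_{H^{s_0-1}}\le C\eta^2t$ and $|y-x|\le C\eta t$, and the frame is within $C\eta(1+t)$ of the standard one. It follows that
$$\cR_{ij}(x,t)=(\phi_{ti}\phi_{tj}-\phi_{tt}\phi_{ij})(x,t)+O(\eta^3(1+t)).$$
The main term equals $\frac12\partial_i\partial_j\phi_t^2-\partial_t(\phi_t\phi_{ij})$, and $G(0)=\nabla p-u_1\nabla^2u_0+O(\eta^3)$. Now integrate \eqref{Jac}, and estimate the integral of the main term over $t>t_0$ by \eqref{path}. \epf

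\begin{Proposition}\label{prop}
For each $K\ge1$ there are $s_0$, $\delta\in(0,\frac1{100})$ and $\eta_0$ with the following property. Let $0<\eta\le\eta_0$, $t_0\le t_1<T'$ and $t_1\le\eta^{-2-\delta}$. Suppose that
\begin{equation}\label{typeI}
|G|\le K\Big(\frac1t+\frac1{t_1-t}\Big),\qquad\tr G\le K\min\Big(\eta^2,\frac1t\Big)\qquad(t_0\le t<t_1).
\end{equation}
Then $|v|+|W|\le\eta^{1/2}$ and $|\nabla W|\le\max(1,\tau^{-1/4})$ on $[0,t_1)$, and
$$\sup_x\int_{t_0}^{t_1}|\cR(x,t)|\,dt\le\eta^{2+4\delta}.$$
\end{Proposition}

\pf Take $k$ from Lemma \ref{decay} with $6K$ in place of $K$. Put $s_0=k+n+10$, $\gamma=\vartheta/10$ and $\tilde W=W-\partial\phi$. We write $f_1\lessapprox f_2$ if $f_1\le\eta^{-C\delta}f_2$ for small $\eta$, with $C$ independent of $\delta$. The number $\delta$ is chosen small compared with $\gamma$, and then $\eta_0$ is chosen.

We first use a continuity argument on $[0,t_2]$, where $t_2\le t_1-\frac12$. Assume there that
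\begin{equation}\label{boot}
\begin{gathered}
\alpha\le\eta,\qquad\beta\le\eta^{1/2},\qquad\int\beta^2dt\le1,\\
\int(|\tilde W|^2+|\nabla\tilde W|^2)\,dt\le\eta^{2+2\gamma}\quad\text{along every trajectory.}
\end{gathered}
\end{equation}
This holds for small $t_2$.

{\bf Step 1: the velocity.} By \eqref{Dv}, \eqref{path} and \eqref{boot}, along the trajectory from $x$,
\begin{equation}\label{v}
|v|\le C\eta^2(1+|x|)^{-1/4}+C\eta^{1+\gamma}\Big(\int_0^t|\tilde W|^2dt'\Big)^{1/2}\le C\eta^2 .
\end{equation}
Thus $|y-x|\lessapprox1$. By \eqref{Gv}, \eqref{typeI} and Lemma \ref{layer}, we have $b\le6K$ and
\begin{equation}\label{ints}
\int b\,dt\lessapprox1,\qquad\int(\alpha b+b^2)\,dt\le C,\qquad\exp\int\sup_y\dv v\,dt\lessapprox1 .
\end{equation}

{\bf Step 2: the energy.} Let $E^2=\sum_{j=0}^k\|W_j\|_2^2$. By \eqref{e1},
\begin{equation}\label{conv}
\cM_{k-1}(y)^2+\|W\|_{W^{2,r_1}(B_1(y))}^2\le C\int e^{-|y-y'|}\sum_{j=0}^k|W_j(y')|^2dy' .
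\end{equation}
Hence $\beta+\|Z_{k-1}\|_2+\|\nabla^2W\|_2\le CE$ and $\|O_3(k-1)\|_2\le C\beta^2E$. With $\mathsf e_0=\frac12(SW,W)$, the sum $\sum_{j=0}^k\int\mathsf e_j\,dy$ is comparable to $E^2$. By \eqref{basic} and \eqref{mod}, its derivative is at most $C(\sup\dv v+\alpha b+b^2+\beta^2)E^2$. So \eqref{ints} gives $E\lessapprox\eta$ and $\beta\lessapprox\eta$.

{\bf Step 3: the local energy.} For $j\le k-1$, \eqref{Rj} gives
$$\|W_{j+1}-A_0^l\partial_lW_j\|_2+\|v\cdot\nabla W_j\|_2\le C(\alpha+b+\beta^2)E .$$
The right side is $\lessapprox\eta$ in both $L^1_t$ and $L^2_t$. It bounds the source in the flat system for $W_j$, and it also bounds $\mathbb PW_{j+1}$. Since $\mathbb PW=0$, \eqref{LE} gives $\|W_j\|_{LE}\lessapprox\eta$ for $j\le k-1$. Condition \eqref{H} for $k$ implies it for $k-1$, up to a constant. So \eqref{conv} with $k-1$ in place of $k$ yields
\begin{equation}\label{LE2}
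\sup_y\|W\|_{L^2_tW^{2,2k-4}(B_1(y))}\lessapprox\eta .
\end{equation}
By \eqref{KS}, the same holds for $\tilde W$.

{\bf Step 4: comparison with the free wave.} Put
$$d=\sup_{t\le t_2}\|\tilde W\|_2,\qquad J=\int_0^{t_2}\|(|v|+|W|^2)\,\partial^2\phi\|_2\,dt .$$
Since $\tilde W(0)=0$, \eqref{basic} and \eqref{ints} give $d\lessapprox J$. By \eqref{KS} and conservation of energy,
$$\|\partial^2\phi\|_\infty\le C\eta(1+t)^{-1/2},\qquad\|(1+|y|)^{-1/4}\partial^2\phi\|_2\le C\eta(1+t)^{-1/4}.$$
By \eqref{ints}, the flow of $v$ expands volume by a factor $\lessapprox1$ between any two times. So the second term in \eqref{v} has $L^2_y$ norm $\lessapprox\eta^{1+\gamma}t^{1/2}d$. Therefore
$$J\lessapprox\eta^3t_2^{3/4}+\eta^{2+\gamma}t_2d+\eta^3t_2^{1/2}\lessapprox\eta^{3/2}+\eta^\gamma d,$$
and $d+J\lessapprox\eta^{3/2}$. Interpolation with $\|\nabla^2\tilde W\|_2\lessapprox\eta$ gives $\|\nabla\tilde W\|_2\lessapprox\eta^{5/4}$.

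The function $\tilde W$ solves the flat system with a source bounded by $C(|v|+|W|^2)(|\partial^2\phi|+|\nabla\tilde W|)$. Hence \eqref{LE} gives $\|\tilde W\|_{LE}\lessapprox\eta^{5/4}$. On a unit ball we have
$$\|f\|_{W^{1,\infty}}\le C\|f\|_{L^2}^\vartheta\|f\|_{W^{2,2k-4}}^{1-\vartheta},$$
and each trajectory is covered by $\lessapprox1$ unit balls. With \eqref{LE2}, this shows that the last integral in \eqref{boot} is $\lessapprox\eta^{2+\vartheta/2}$.

For $t\ge\eta^{-1}$ we have $\sup_y\|W\|_{L^2(B_1(y))}\lessapprox\eta^{3/2}$, so \eqref{e3} gives $\beta\lessapprox\eta^{1+\vartheta/2}$. Thus $\int\beta^2dt\lessapprox\eta^\vartheta$. All inequalities in \eqref{boot} are now strictly improved, so the estimates above hold up to $t_1-\frac12$.

{\bf Step 5: the last unit of time.} For $\tau\le1$ assume $\alpha\le\eta$ and $\beta\le\eta^{1/2}$, with $\beta$ now taken at scale $\tau$. For $\tau\ge\frac12$ this is true, and $N_k\lessapprox\eta$. As long as it holds, we have $\tau\|\nabla v\|_\infty\le6K$, and Lemma \ref{decay} gives $N_k\lessapprox\eta\tau^{9/10}$. By \eqref{e1}, $\bar\cM_{k-1}$ at scale $\tau$ obeys the same bound. In particular $|\nabla W|+|DW|\lessapprox\eta\tau^{-1/10}$. Integration along trajectories gives $\alpha\lessapprox\eta^2$ and $\beta\lessapprox\eta$. So these bounds persist for all $\tau>0$.

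At $\tau=1$ we have $\sup_y\|W\|_{L^2(B_1(y))}\lessapprox\eta^{9/8}$, by Step 4, \eqref{KS} and $t_1\ge t_0$. The local energy inequality for the flat system, with a source $\lessapprox\eta^3\tau^{-1/10}$, preserves this bound. Thus $N_0\lessapprox\eta^{9/8}\tau^{-n/2}$. Since $\vartheta\le1/(10n)$, \eqref{e3} at scale $\tau$ gives
$$|\nabla W|\lessapprox\eta^{1+\vartheta/8}\tau^{-1/4}\qquad(\tau\le1).$$
Together with Step 4 and \eqref{path}, this yields $\int_{t_0}^{t_1}|\nabla W|^2dt\lessapprox\eta^{2+\vartheta/4}$ along every trajectory. By \eqref{Gv}, the proposition follows. \epf

\section{Nonlinear instability}

\begin{Definition}
A solution collapses if its life-span $T$ is finite, it is an entire graph for $t<T$ with $X_t$ and $\nabla u$ bounded, and, as $t\to T$,
$$\inf_x\det g(x,t)\to0,\qquad\|\nabla^2u\|_\infty=O((T-t)^{-1/4}).$$
\end{Definition}

\begin{Theorem}\label{main}
Let $n\ge2$. There are $s$, $c>0$ and $\varepsilon_0>0$, depending only on $n$, with the following property. Let \eqref{data} be any irrotational data supported in the unit ball, with
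$$0<\varepsilon:=\|(u_0,V_0)\|_{H^s}\le\varepsilon_0 .$$
Then the solution collapses, and the drift \eqref{drift} determines its life-span by
$$|\Lambda(\zeta)\,T-1|\le\varepsilon^c .$$
In particular, this holds for all such data with normal velocity, with $\zeta=\nabla\Phi$.
\end{Theorem}

For the data \eqref{ray} write $X_i=(X_i',X_i'')\in\R^n\times\R$. We exclude the case $X_1''\equiv0$, $X_2\equiv0$, which is the hyperplane at rest. Let $\Phi_*$ be the function \eqref{Phi} for the free wave with data $(X_1'',X_2'')$, and set
$$(\nu,\zeta_*)=\begin{cases}(1,\ X_2')&\text{if }X_2'\not\equiv0,\\(2,\ X_2''\nabla X_1''+\nabla\Phi_*)&\text{if }X_2'\equiv0.\end{cases}$$

\begin{Theorem}\label{generic}
Let $n\ge2$ and $X_1,X_2\in C_c^\infty$, and let $T_\varepsilon$ be the life-span for \eqref{ray}. Then $\sigma_*=1/\Lambda(\zeta_*)$ is finite, and the following hold as $\varepsilon\to0$.

{\rm(i)} $\liminf\varepsilon^\nu T_\varepsilon\ge\sigma_*$, and for $0<\sigma<\sigma_*$,
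$$\det g(x,\sigma\varepsilon^{-\nu})\to\det(I+\sigma\nabla\zeta_*(x))^2\qquad\text{uniformly in }x.$$

{\rm(ii)} If $\zeta_*$ is simple, or if $X_2\equiv0$, then the solution collapses for all small $\varepsilon$, and $\varepsilon^\nu T_\varepsilon\to\sigma_*$. This covers an open dense set of pairs $(X_1,X_2)$.
\end{Theorem}

Both proofs rest on the following continuity argument. Given $K$, let $s_0$ and $\delta$ be as in Proposition \ref{prop}. For $t_1\le\eta^{-2-\delta}$ consider the condition
\begin{equation}\label{R}
\sup_x\int_{t_0}^{t_1}|\cR|\,dt\le\eta':=2\eta^{2+4\delta}.
\end{equation}
By \eqref{Jac} and Lemma \ref{layer}, it implies first $|F|\le C\eta^{-\delta}$, and then
\begin{equation}\label{F}
\dot F=M+O(\eta^{2+3\delta}),\qquad F=I+tM+O(\eta^{2\delta})\qquad(t_0\le t\le t_1).
\end{equation}

\begin{Lemma}\label{cont}
Let $\eta$ be small and $t_0<\bar t\le\eta^{-2-\delta}$. Suppose that \eqref{R} implies \eqref{typeI} whenever $t_0\le t_1<\min(T',\bar t)$. Then \eqref{R} and \eqref{F} hold for all such $t_1$. If $T'<\bar t$, then $T=T'$ and the solution collapses.
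\end{Lemma}

\pf The left side of \eqref{R} is continuous in $t_1$ and vanishes at $t_0$, and Proposition \ref{prop} improves its bound. This proves the first assertion.

Let $T'<\bar t$. The pointwise bounds of Proposition \ref{prop} then hold with $t_1=T'$. By \eqref{F}, $\inf_x\det F$ has a limit as $t\to T'$. If it were positive, $G$ would be bounded, and \eqref{Gv} would contradict Theorem \ref{local}. So the limit is zero. Since $F=I$ outside a compact set, no smooth family of immersions continues the solution to time $T'$. \epf

\begin{Lemma}\label{size}
It holds that
\begin{equation}\label{flux}
\|\nabla u_0\|_2^2+\|u_1\|_2^2\le C\sup_{|x|\ge1}\Phi .
\end{equation}
Given $s_0$ and $\delta$, if $s$ is large and $\varepsilon_0$ is small, then the data in Theorem \ref{main} satisfy $\Lambda(\zeta)\ge2\eta^{2+\delta}$.
\end{Lemma}

\pf Let $E_0$ be the left side of \eqref{flux}, and let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$. The local energy of $\phi$ tends to zero, so by \eqref{LE},
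$$E_0=2\int_0^\infty\!\!\int\phi_t\nabla\phi\cdot\nabla\chi\,dx\,dt\le C\big(\sup_{|x|\ge1}\Phi\big)^{1/2}E_0^{1/2}.$$
This is \eqref{flux}.

As $n\ge2$, we have $p=\nabla\Phi_0$ with $\Phi_0$ supported in the unit ball. Put $\Psi=\Phi_0+\Phi$ and $\psi=\|\Psi\|_\infty$. Then $E_0\le C\psi$, and \eqref{LE} gives $\|\Phi_0\|_{L^1}\le C\psi+CE_0\le C\psi$. Interpolating these bounds with $\|(u_0,V_0)\|_{H^s}\le1$, we get
$$\eta^2\le C_s\psi^{1-\theta},\qquad\text{where }\theta\to0\text{ as }s\to\infty .$$
By \eqref{path}, $|\Psi|\le\psi/8$ outside a ball of radius $\rho=C(\eta^2/\psi)^2$. Take a line through a point where $|\Psi|=\psi$. One of the second differences of $\Psi$ with step $2\rho$ on this line, centered at that point or one step away, is at most $-\psi/2$. Since $\nabla^2\Psi\ge-\Lambda(\zeta)$,
$$\Lambda(\zeta)\ge\frac{\psi}{8\rho^2}\ge c_s\,\eta^{10/(1-\theta)-8}.$$
As $\eta^2\le C\varepsilon$, the lemma follows. \epf

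\noindent{\bf Proof of Theorem \ref{main}.} Assume \eqref{R}. The matrix $G$ is symmetric. By \eqref{Jac}, each of its ordered eigenvalues satisfies $\dot\mu\le-\mu^2+|\cR|$ almost everywhere. So the functions
$$\mu_+=\mu-\int_{t_0}^t|\cR|\,dt',\qquad\mu_-=\mu+\int_t^{t_1}|\cR|\,dt'$$
are nonincreasing, and $\dot\mu_\pm\le-\mu_\pm^2$ wherever $\pm\mu_\pm>0$. They are finite on $[t_0,t_1]$, and hence
\begin{equation}\label{Ric}
-\frac1{t_1-t}-\eta'\le\mu\le\min\Big(C_n\eta^2,\frac1{t-t_0}\Big)+\eta' .
\end{equation}
Since $\eta't_1\le1$, this gives \eqref{typeI} with $K$ depending only on $n$. Fix this $K$, then $s_0$ and $\delta$, and then $s$ by Lemma \ref{size}. Lemma \ref{cont} applies with $\bar t=\eta^{-2-\delta}$.

Write $\Lambda=\Lambda(\zeta)$. At $t=t_0$, \eqref{Ric} and Lemma \ref{layer} give $\Lambda-2\eta'\le1/(t_1-t_0)$ for all $t_0<t_1<\min(T',\bar t)$. As $2\eta^{2+\delta}\le\Lambda\le C_n\eta^2$, it follows that
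$$T'\le\frac{1+C\eta^{3\delta}}{\Lambda}<\bar t .$$
So the solution collapses at $T=T'$. By \eqref{F}, the least singular value of $F$ is at least $1-t\Lambda-C\eta^{2\delta}$. Hence $\Lambda T\ge1-C\eta^{2\delta}$. Since $\eta^2\le C\varepsilon$, the theorem is proved. \epf

\noindent{\bf Proof of Theorem \ref{generic}.} We may assume that $X_1,X_2$ are supported in the unit ball. If $\nu=2$ and $\zeta_*\equiv0$, then $\Phi_*$ is constant, hence zero, outside this ball. By \eqref{flux} this is the excluded case. So $\sigma_*<\infty$ by Lemma \ref{Lam}.

Putting the data in the form \eqref{data}, we find
$$M=\varepsilon^\nu(\nabla\zeta_*+o(1))\ \text{ uniformly},\qquad\eta^2=\varepsilon^\nu(c_{s_0}+o(1)),$$
where $c_{s_0}$ has a positive lower bound independent of $s_0$. Use the time $\sigma=\varepsilon^\nu t$. For bounded $\sigma$, \eqref{F} becomes
\begin{equation}\label{Fs}
F=I+\sigma\nabla\zeta_*+o(1),\qquad\partial_\sigma F=\nabla\zeta_*+o(1).
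\end{equation}

(i) Let $\bar t=\bar\sigma\varepsilon^{-\nu}$ with $\bar\sigma<\sigma_*$. By \eqref{Fs}, $F^{-1}$ is bounded and $|G|\le C\varepsilon^\nu$. So \eqref{R} implies \eqref{typeI}, with $K$ depending only on $\bar\sigma,X_1,X_2$. Lemma \ref{cont} applies, and \eqref{Fs} excludes a collapse before $\bar t$. This proves (i).

(ii) Let $\zeta_*$ be simple. Then $\partial_\sigma\det(I+\sigma\nabla\zeta_*)<0$ at each zero of this determinant with $\sigma=\sigma_*$, and the determinant tends to $1$ at spatial infinity. By compactness and \eqref{Fs}, there is $c\in(0,1)$, depending only on $\zeta_*$, such that under \eqref{R} and for small $\varepsilon$,
$$\det F\le c\quad\Longrightarrow\quad\partial_\sigma\det F\le-c\qquad(\sigma\le\sigma_*+c).$$
Since $\det F>0$ up to time $t_1$, we get $\det F\ge c\min(1,\varepsilon^\nu(t_1-t))$. Therefore
$$|G|\le\frac{C\varepsilon^\nu}{\det F}\le\frac C{t_1-t},\qquad\tr G=\varepsilon^\nu\,\frac{\partial_\sigma\det F}{\det F}\le C\varepsilon^\nu .$$
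Thus Lemma \ref{cont} applies with $\bar t=(\sigma_*+c)\varepsilon^{-\nu}$ and with $K$ depending only on $X_1,X_2$. For $\sigma$ slightly above $\sigma_*$, the function $\det(I+\sigma\nabla\zeta_*)$ is negative somewhere. Hence $\limsup\varepsilon^\nu T'\le\sigma_*$, and the solution collapses.

If $X_2\equiv0$, we apply Theorem \ref{main} and the continuity of $\Lambda$ on gradient fields. The last assertion follows from Lemma \ref{Lam} applied to $X_2'$. \epf

\section{Nonlinear stability of expanding hyperplanes}

The instability comes from tangential compression. It disappears, in every dimension, if $X_0$ is replaced by the solution $(1+\lambda t)X_0$ with any $\lambda>0$. Expansion has a similar effect in gas dynamics \cite{Gr}.

\begin{Theorem}
Let $n\ge1$, $\lambda>0$ and $X_1,X_2\in C_c^\infty$. For small $\varepsilon$, the flow \eqref{flow} with
$$X(x,0)=X_0+\varepsilon X_1,\qquad X_t(x,0)=\lambda X_0+\varepsilon X_2$$
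has a unique smooth solution for all $t\ge0$. It consists of entire graphs with slope $O(\varepsilon)$.
\end{Theorem}

\pf Put $\sigma=\log(1+\lambda t)$ and $X=\lambda^{-1}e^\sigma\tilde X$. Then \eqref{flow} becomes $\tilde X_{\sigma\sigma}+\tilde X_\sigma=\tilde H\vec n$, with $\tilde X_\sigma(0)=\varepsilon(X_2-\lambda X_1)$. So the graph variables $U=(V,q)$ of $\tilde X$ solve \eqref{sys} with $DV$ replaced by $DV+V$. Theorem \ref{local} holds for this system with the same proof.

We use the classical energy method for damped waves \cite{Mt}. Fix an integer $s>n/2+1$, and put $\mathcal D=\|V\|_{H^s}^2+\|\nabla q\|_{H^{s-1}}^2$. Let $\mathcal E$ be the sum of $\|U\|_2^2$ and the symmetrized energies of the derivatives of $U$ of orders $1,\dots,s$. Note that $q_\sigma=\nabla(z-v\cdot q)$ and $\curl q=0$. As long as $\|U\|_{H^s}$ is small, integration by parts and the Moser inequalities give
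\begin{align*}
\frac{d\mathcal E}{d\sigma}+2\|V\|_{H^s}^2&\le C\|U\|_{H^s}\mathcal D,\\
\frac d{d\sigma}(z,\dv q)_{H^{s-1}}&\ge\tfrac12\|\nabla q\|_{H^{s-1}}^2-C\|V\|_{H^s}^2-C\|U\|_{H^s}\mathcal D .
\end{align*}
For a small fixed $\kappa>0$, the quantity $\mathcal E-\kappa(z,\dv q)_{H^{s-1}}$ is therefore nonincreasing and comparable to $\|U\|_{H^s}^2$. Hence $\|U\|_{H^s}\le C\varepsilon$ throughout, and the solution is global. \epf

\end{document}
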